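\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Th}{\Theta_{\mathrm{refl}}}

\begin{document}
\title{Matching Free Boundary Brakke Flows\\ as Limits of Smooth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

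\begin{abstract}
We give a short proof of Bao's theorem that the outer and inner free boundary flows in a convex domain are the supports of unit-regular, cyclic free boundary integral Brakke flows. We obtain the Brakke flow from a single sequence of smooth graphical flows, and we identify its support by the intermediate value theorem. Minimizing currents, sets of finite perimeter and nonfattening approximations are not needed. The one barrier that we construct also gives, in a few lines, the avoidance principle for free boundary Brakke flows.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\RR^{n+1}$ be a smooth domain, not necessarily bounded, with boundary $S$ and outward unit normal $\nu_S$. An embedded hypersurface $N\subset\bar\Omega$ has free boundary if $\partial N=N\cap S$ and $N$ is orthogonal to $S$ there. A smooth family of such hypersurfaces that moves by mean curvature is called a smooth free boundary flow.

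There are two standard ways to continue such a flow past its singularities. The first is the free boundary Brakke flow of Mizuno--Tonegawa \cite{MT} and Edelen \cite{Ede}. It is a flow of measures, and it has a compactness and regularity theory. The second is the free boundary level set flow $F_t$ of Giga--Sato \cite{GS} and Sato \cite{Sat}. It is a flow of closed sets, and it is unique but may fatten.

For closed hypersurfaces, Hershkovits--White \cite[Thm B6]{HW20} connected the two notions by showing that the space-time boundary of the level set flow of a region is the support of a Brakke flow. Bao \cite{Bao} proved the free boundary version in convex domains, and it is a basic tool in the study of half-cylindrical singularities in \cite{BHa}. In \cite{BHb}, Bao--Haslhofer treat general domains by exchanging two ingredients of that proof and keeping the rest. Our aim is to give a simpler proof.

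\medskip
\textbf{Main results.}
Let $K\subset\bar\Omega$ be a closed region whose boundary $M$, relative to $\bar\Omega$, is a smooth compact free boundary hypersurface. As usual $K$ lies on one side of $M$, so that $K'=\overline{\bar\Omega\setminus K}$ satisfies $K\cap K'=M$. Put
\[
\KK=\{(x,t): t\ge0,\ x\in F_t(K)\},\qquad
\KK'=\{(x,t): t\ge 0,\ x\in F_t(K')\}.
\]
The \emph{outer} and \emph{inner flows} are the time slices of $\partial\KK$ and $\partial\KK'$, where the boundaries are relative to $\bar\Omega\times[0,\infty)$. The following is the main theorem of \cite{Bao}. Its terms are recalled in Section \ref{sec:prelim}.

\begin{theorem}[matching flows, {\cite[Thm 1.8]{Bao}}]\label{thm:main}
If $\Omega$ is convex, then there are unit-regular, cyclic free boundary integral Brakke flows $\MM=\{\mu_t\}_{t\ge0}$ and $\MM'=\{\mu'_t\}_{t\ge0}$ in $\Omega$ with
\[
\mu_0=\mu_0'=\HH^n\llcorner M,\qquad \spt\MM=\partial\KK,\qquad \spt\MM'=\partial\KK'.
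\]
\end{theorem}

Our proof also shows that, for almost every time, $\MM\times\RR$ and $\MM'\times\RR$ agree with limits of smooth graphical flows. The earlier proofs depend on the next result. Ours does not, but yields it along the way.

\begin{theorem}[avoidance principle, {\cite[Thm 1.5]{Bao}}, {\cite{BHb}}]\label{thm:avoid}
Let $\MM=\{\mu_t\}$ be a free boundary integral Brakke flow in any smooth domain $\Omega$, and let $\{N_t\}_{t\in[a,b]}$ be a smooth compact free boundary flow. If $\spt\MM$ is disjoint from $N_a\times\{a\}$, then it is disjoint from $N_t\times\{t\}$ for every $t\in[a,b]$.
\end{theorem}

\textbf{Outline.}
The proof in \cite{Bao} approximates $K$ by regions whose boundaries do not fatten and runs elliptic regularization for each of them. It identifies the resulting sets of finite perimeter with level set flows, compares their reduced boundaries with the supports of the Brakke flows, and then takes a second limit.

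We instead write $\KK=\{u\le0\}$, where $u$ is a limit of smooth solutions $u_j$ of the regularized level set equation with parameters $\eps_j\to0$. For any constants $s_j$, the graphs of
\[
v_j=(u_j-s_j)/\eps_j
\]
are smooth free boundary flows in $\Omega\times\RR$. The point is to let $s_j\downarrow0$ slowly, so that
\[
v_j\to-\infty\ \text{ on }\KK,\qquad v_j\to+\infty\ \text{ off }\KK.
\]
Two things follow, whether or not the flow fattens. First, the graphs accumulate exactly on $\partial\KK\times\RR$. Second, the part of each graph at bounded height projects to a set of small volume, so the limit is vertical and splits off a line. The other factor is $\MM$. It is unit-regular and cyclic because the graphs are smooth.

The regularized equation and its interpretation by graphs are due to Evans--Spruck \cite{ES91}. They used it to prove that almost every level set is a Brakke flow \cite{ES95}, and Aimi \cite{Aim} did the same with Neumann conditions. The shift $s_j$ lets us reach the one-sided boundary of a prescribed level, and it plays the role of the approximation from outside in \cite{HW20}. Splitting off the vertical line follows Ilmanen \cite[Sec 8]{Ilm}. For related uses of smooth graphs see \cite{SS,EHIZ}.

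Our barrier is a variant of the test function in \cite[Sec 10.5]{Ilm} and \cite{HW23,Bao}. Defining functions with Neumann boundary values also appear in \cite{Aim} and, as twisted Fermi distances, in \cite{BHb}.

We use no result proved in \cite{Bao} or \cite{BHb}. The theorems that we quote are inputs to \cite{Bao} as well, with one exchange: classical existence for graphs replaces elliptic regularization.

\medskip
Section \ref{sec:prelim} states the quoted results. Section \ref{sec:barrier} constructs the barrier and proves Theorem \ref{thm:avoid}. Section \ref{sec:approx} constructs $u_j$ and $u$, and Section \ref{sec:match} proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We call a function on $\bar\Omega$, possibly depending on time, \emph{Neumann} if its derivative in the direction $\nu_S$ vanishes on $S$.

\subsection{Free boundary level set flow}

\begin{definition}[subsolutions and level set flow]
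A family $\{Z_t\}_{t\ge0}$ of closed subsets of $\bar\Omega$ is a subsolution if every smooth compact free boundary flow $\{N_t\}_{t\in[a,b]}$, $a\ge 0$, with $N_a\cap Z_a=\emptyset$ satisfies $N_t\cap Z_t=\emptyset$ on $[a,b]$. The level set flow $F_t(A)$ of a closed set $A$ is the largest subsolution that starts at $A$.
\end{definition}

\begin{theorem}[comparison, \cite{GS,Sat}, see {\cite[Sec 3]{EHIZ}}]\label{thm:comp}
Let $\Omega$ be convex. If $A,B\subset\bar\Omega$ are disjoint compact sets, then $F_t(A)\cap F_t(B)=\emptyset$ for all $t\ge0$.
\end{theorem}

This is the only property of $F_t$ that we use beyond its definition. We quote it in the set-theoretic form in which \cite[Sec 2.1]{Bao} takes it from the literature. For the original setting of viscosity solutions on bounded domains, see Remark \ref{rem:visc}.

\subsection{Free boundary Brakke flows}

\begin{definition}[free boundary integral Brakke flow, \cite{Ede}]
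A family $\MM=\{\mu_t\}$ of Radon measures on $\bar\Omega$ is a free boundary integral Brakke flow if the following conditions hold.
\begin{enumerate}[(1)]
\item For almost every $t$, the measure $\mu_t$ is the weight of an integral $n$-varifold $V_t$ such that
\begin{equation}\label{eq:fv}
\int\Div_{V_t}Y\,d\mu_t=-\int S^TH\cdot Y\,d\mu_t
\end{equation}
for all $C^1_c$ vector fields $Y$ tangent to $S$. Here $S^TH\in L^2_{\rm loc}(\mu_t)$ is a vector field that is tangent to $S$ at points of $S$.
\item For all $a<b$ and all Neumann functions $\phi\ge0$ of class $C_c^1$,
\begin{equation}\label{eq:brakke}
\int\phi\,d\mu_t\Big|_{t=a}^{b}\le\int_a^b\!\!\int\big(\partial_t\phi+S^TH\cdot D\phi-|S^TH|^2\phi\big)\,d\mu_t\,dt .
\end{equation}
\end{enumerate}
\end{definition}

The support $\spt\MM$ is the closure of $\bigcup_t\spt\mu_t\times\{t\}$. At a point $X$ after the initial time, Edelen's reflected Gaussian density $\Th(\MM,X)$ equals the Gaussian density of any tangent flow at $X$, doubled by reflection if $X$ lies on $S$ \cite[Thm 6.4]{Ede}. It is at least one on the support and zero elsewhere.

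\begin{definition}[unit-regular and cyclic, \cite{Bao}, after \cite{SW,Whi09}]
The flow $\MM$ is unit-regular if each point with $\Th=1$ has a two-sided space-time neighborhood in which $\MM$ is a smooth flow, possibly with free boundary. It is cyclic if, for almost every $t$, the mod $2$ chain $[V_t]$ has no boundary in $\Omega$.
\end{definition}

We need the compactness and regularity theory only for sequences of smooth flows. The statements are local and hold in all dimensions. We will apply them in bounded parts of $\bar\Omega\times\RR$.

\begin{theorem}[limits of smooth flows]\label{thm:limits}
Let $\MM^j=\{\mu^j_t\}_{t\ge0}$ be the area measures of properly embedded free boundary flows, of class $C^2$ in space up to $t=0$ and smooth for $t>0$. Suppose that their masses are bounded uniformly on bounded sets and bounded time intervals. Then, along a subsequence, $\mu_t^j\rightharpoonup\mu_t$ for every $t\ge0$, and the limit $\MM=\{\mu_t\}$ has the following properties.
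\begin{enumerate}[(1)]
\item It is a free boundary integral Brakke flow \cite[Thm 4.14]{Ede}, and it is cyclic \cite[Thm 4.2]{Whi09}.
\item If $X_j\in\spt\MM^j$ converge to a point $X$ at positive time, then $\Th(\MM,X)\ge1$, and hence $X\in\spt\MM$ \cite[Lem 7.2]{Ede}.
\item If $\Th(\MM,X)=1$, then $\MM$ is a smooth multiplicity one flow, possibly with free boundary, in a two-sided space-time neighborhood of $X$ \cite[Thm 8.1]{Ede}.
\end{enumerate}
\end{theorem}

In (1), White's theorem is applied in the open domain. Part (2) is the upper semicontinuity of the density, and part (3) is Edelen's version of White's local regularity theorem \cite{Whi05}.

\subsection{Graphical flows}

For $\eps>0$, the regularized level set equation is
\begin{equation}\label{eq:reg}
Q_\eps u:=\partial_tu-\Delta u+\frac{D^2u(Du,Du)}{\eps^2+|Du|^2}=0,\qquad D_{\nu_S}u=0\ \text{ on }S.
\end{equation}
It says that, for any constant $s$, the graph of $(u-s)/\eps$ is a free boundary flow in $\Omega\times\RR$.

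\begin{theorem}[existence for graphs, \cite{Hui}]\label{thm:graphs}
On a bounded smooth domain, \eqref{eq:reg} has a solution for all $t\ge0$ with any given smooth Neumann initial data. The solution is smooth for $t>0$, and $u,Du,D^2u,\partial_tu$ are continuous up to $t=0$.
\end{theorem}

\section{A barrier and the avoidance principle}\label{sec:barrier}

Convexity is not used in this section.

\subsection{Construction of the barrier}

\begin{lemma}[Neumann defining function]\label{lem:def}
Let $\{N_t\}_{t\in[a,b]}$ be a smooth family of compact two-sided free boundary hypersurfaces, with space-time track $\NN$. On a neighborhood of $\NN$ in $\bar\Omega\times[a,b]$ there is a smooth Neumann function $f$ with $\{f=0\}=\NN$ and $Df\ne0$.
\end{lemma}

\begin{proof}
Extend the $N_t$ slightly across $S$, and let $d(\cdot,t)$ be the signed distance to the extension. Along $\partial N_t$, the gradient $Dd$ is a unit vector tangent to $S$. Thus $0$ is a regular value of $d|_S$, and $D_{\nu_S}d$ vanishes on the zero set of $d|_S$. Hence $h=(D_{\nu_S}d)/d$ is smooth on $S\times[a,b]$ near $\NN$. Choose a smooth function $w$ near $\NN$ with $D_{\nu_S}w=-h$ on $S$, and put $f=e^wd$.
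\end{proof}

Since $h$ does not depend on the sign of $d$, the function $f^2$ is well defined even if $N_t$ is one-sided. That is all the next proof requires.

For a unit vector $\xi$, write $L_\xi g=\partial_tg-\Delta g+D^2g(\xi,\xi)$. The chain rule reads
\begin{equation}\label{eq:chain}
L_\xi\big(\beta(g)\big)=\beta'(g)\,L_\xi g-\beta''(g)\big(|Dg|^2-(D_\xi g)^2\big).
\end{equation}

\begin{lemma}[barrier]\label{lem:barrier}
Let $\{N_t\}_{t\in[a,b]}$ be a smooth compact free boundary flow with track $\NN$, and let $U$ be a neighborhood of $N_a$ in $\bar\Omega$. There is a nonnegative Neumann function $\phi\in C^2_c(\bar\Omega\times[a,b])$ such that
\begin{enumerate}[(1)]
\item $\spt\phi(\cdot,a)\subset U$ and $\phi>0$ on $\NN$,
\item $D\phi\neq0$ on $\{\phi>0\}\setminus\NN$,
\item $L_\xi\phi\le0$ for every unit vector $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $f$ from Lemma \ref{lem:def} and let $\xi_0=Df/|Df|$. The flow equation says that $L_{\xi_0}f=0$ on $\NN$. Hence $|L_{\xi_0}f|\le\Lambda|f|$ on a neighborhood $\UU$ of $\NN$, for some $\Lambda>0$. On $\UU$ define
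\[
g=\gamma e^{-3\Lambda t}-f^2,
\]
with $\gamma>0$ so small that $G=\{g\ge0\}$ is compact and its slice at time $a$ lies in $U$. Where $g=0$ we have $Dg=-2fDf\ne0$, and \eqref{eq:chain} gives
\begin{equation}\label{eq:strict}
L_{\xi_0}g=-3\Lambda f^2-2fL_{\xi_0}f\le-\Lambda f^2<0 .
\end{equation}

Now regard $L_\xi g$ and $q=|Dg|^2-(D_\xi g)^2\ge0$ as continuous functions on the compact set $G\times\{|\xi|=1\}$. If $g+q=0$, then $g=0$ and $\xi=\pm\xi_0$, so $L_\xi g<0$ by \eqref{eq:strict}. Thus $g+q$ has a positive lower bound on the compact subset $\{L_\xi g\ge0\}$, and therefore
\[
L_\xi g\le C(g+q)
\]
for some constant $C>0$. For an integer $p\ge3+C\max_G g$, formula \eqref{eq:chain} yields
\[
L_\xi(g^p)=p\,g^{p-2}\big(g\,L_\xi g-(p-1)q\big)\le pC\,g^p\quad\text{on }G.
\]
So $\phi=e^{-pCt}g_+^p$, extended by zero, has all the stated properties.
\end{proof}

\subsection{Proof of the avoidance principle}

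\begin{proof}[Proof of Theorem \ref{thm:avoid}]
Take $\phi$ from Lemma \ref{lem:barrier} with $U=\bar\Omega\setminus\spt\mu_a$. Since $\phi$ is Neumann, we may use it in \eqref{eq:brakke}, and we may use $Y=D\phi$ in \eqref{eq:fv}. Writing $\xi$ for a unit normal of $V_\tau$, we get
\[
\int\phi(\cdot,t)\,d\mu_t\le\int_a^t\!\!\int L_\xi\phi\,d\mu_\tau\,d\tau\le0\qquad\text{for }a\le t\le b.
\]
So the flow has no mass in $\{\phi>0\}$, which is a neighborhood of $\NN$ in $\bar\Omega\times[a,b]$. Its density therefore vanishes on $N_t\times\{t\}$ for $a<t\le b$.
\end{proof}

\section{Smooth approximation of the level set flow}\label{sec:approx}

From now on $\Omega$ is convex, $0\in\Omega$, and $K$, $M$, $\KK$ are as in the introduction. The next proposition is familiar from the theory of viscosity solutions. We prove it here for the set-theoretic flow, allowing $\Omega$ and $K$ to be unbounded.

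\begin{proposition}[approximation]\label{prop:approx}
There are a continuous function $u$ on $\bar\Omega\times[0,\infty)$, numbers $\eps_j\to0$, and solutions $u_j$ of \eqref{eq:reg} with $\eps=\eps_j$ on bounded smooth convex domains $\Omega_j$, such that:
\begin{enumerate}[(1)]
\item $u_0:=u(\cdot,0)$ is smooth and Neumann, $M=\{u_0=0\}$, and $Du_0\ne0$ on $M$.
\item In any given ball, $\Omega_j=\Omega$ and $u_j(\cdot,0)=u_0$ for all large $j$. Moreover, $u_j\to u$ locally uniformly on $\bar\Omega\times[0,\infty)$.
\item $\KK=\{u\le0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:def} to the single hypersurface $M$. Compose the result with a monotone function that has a simple zero at $0$ and is locally constant outside a small interval. This gives a smooth Neumann function $f$ on $\bar\Omega$ with $K=\{f\le0\}$, $M=\{f=0\}$, and $Df\ne0$ on $M$. If $\Omega$ is bounded, take $\Omega_j=\Omega$ and $u_j(\cdot,0)=u_0=f$.

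If $\Omega$ is unbounded, we cut off. Choose a locally finite family of smooth Neumann bump functions $\chi_k\ge0$ whose positivity sets cover $\bar\Omega$, scaled so that $\|f\chi_k\|_{C^2}\le2^{-k}$. (Near $S$, take them constant in the normal direction.) Put
\[
u_0=f\sum_k\chi_k,\qquad u_j(\cdot,0)=f\sum_{k\le j}\chi_k .
\]
Let $\Omega_j$ be a bounded smooth convex domain that agrees with $\Omega$ in an open ball containing $B_j$ and $\spt u_j(\cdot,0)$. One gets it by rounding the edge of $\Omega\cap B_R$ for large $R$. In both cases, $\{u_0\ge s\}$ is compact for every $s>0$.

Let $u_j$ be the solution from Theorem \ref{thm:graphs}, for any sequence $\eps_j\to0$. The standard maximum principle estimates apply. Namely, $u_j$ and $\partial_tu_j$ solve linear parabolic Neumann problems without zeroth order term. The function $|Du_j|^2$ is a subsolution of such an equation. Its outward normal derivative is $-2\,\mathrm{II}(Du_j,Du_j)\le0$, where $\mathrm{II}\ge0$ is the second fundamental form of $\partial\Omega_j$. Since the initial data are bounded in $C^2$, we obtain
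\[
|u_j|+|Du_j|+|\partial_tu_j|\le A
\]
with $A$ independent of $j$. A subsequence therefore converges locally uniformly to a function $u$, and (1) and (2) hold.

\begin{claim}\label{cl:sub}
For every $s\in\RR$, the families $\{u(\cdot,t)\le s\}$ and $\{u(\cdot,t)\ge s\}$ are subsolutions.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:sub}]
Replacing $u_j$ by $\pm(u_j-s)$ and enlarging $A$, we need only treat $\{u\le0\}$. Let $\{N_t\}_{t\in[a,b]}$ be a smooth compact free boundary flow with $u(\cdot,a)>0$ on $N_a$. Choose $\delta>0$ such that $U=\{u(\cdot,a)>2\delta\}$ contains $N_a$. Let $\phi$ be the barrier from Lemma \ref{lem:barrier}, and put $m=\min_\NN\phi>0$. Take a smooth nondecreasing function $\beta$ with $\beta=-A$ on $(-\infty,0]$ and $\beta=\delta$ on $[m,\infty)$, and set $\psi=\beta(\phi)$. Then $\psi=\delta$ on $\NN$, and $\psi=-A$ outside a compact set. For large $j$, the function $\psi$ is Neumann on $\Omega_j$ and satisfies $\psi(\cdot,a)\le u_j(\cdot,a)$.

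Where $\beta'(\phi)=0$ we also have $\beta''(\phi)=0$, because $\beta'\geq0$. So $\partial_t\psi$, $D\psi$ and $D^2\psi$ all vanish there. Where $\beta'(\phi)>0$ we have $0<\phi<m$, so $D\psi\ne0$. There, \eqref{eq:chain} gives $L_\xi\psi=\beta'(\phi)L_\xi\phi\le0$ for $\xi=D\psi/|D\psi|$. In both cases,
\[
Q_\eps\psi\le\frac{\eps^2\,|D^2\psi|}{\eps^2+|D\psi|^2}.
\]
The right side is continuous and compactly supported, and it decreases to $0$ at every point as $\eps\downarrow0$. By Dini's theorem, $Q_{\eps_j}\psi\le\eta_j$ for constants $\eta_j\to0$. The classical comparison principle now gives $u_j\ge\psi-\eta_j(t-a)$ for $t\in[a,b]$. Hence $u\ge\delta$ on $\NN$.
\end{proof}

By Claim \ref{cl:sub} and maximality, $\{u\le0\}\subset\KK$. For the reverse inclusion, consider
\[
Z_t=F_t(K)\cap\{u(\cdot,t)\ge0\}.
\]
The two families on the right are subsolutions, and at each time they form a closed cover of $\bar\Omega$. A connected hypersurface that misses their intersection must therefore miss one of them. Applying this to each component of a test flow shows that $Z_t$ is a subsolution. Since $Z_0=M$, we get $Z_t\subset F_t(M)$.

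On the other hand, $\{u(\cdot,t)\ge s\}\subset F_t(\{u_0\ge s\})$ by Claim \ref{cl:sub}. For $s>0$ the sets $M$ and $\{u_0\ge s\}$ are compact and disjoint, so Theorem \ref{thm:comp} gives $u(\cdot,t)<s$ on $Z_t$. Letting $s\downarrow0$ shows that $u\le0$ on $\KK$, which proves (3).
\end{proof}

\section{The matching free boundary Brakke flow}\label{sec:match}

The region $K'$ satisfies the same hypotheses as $K$. So Theorem \ref{thm:main} reduces to the following statement.

\begin{theorem*}[matching the outer flow]
There is a unit-regular, cyclic free boundary integral Brakke flow $\MM=\{\mu_t\}_{t\ge0}$ in $\Omega$ with $\mu_0=\HH^n\llcorner M$ and $\spt\MM=\partial\KK$.
\end{theorem*}

\begin{proof}
Take $u$, $u_j$ and $\eps_j$ from Proposition \ref{prop:approx}. After passing to a subsequence, we may assume that $\Omega_j=\Omega$ in $B_j$, that $|u_j-u|\le1/j$ for $|x|<j$ and $t\le j$, and that $\eps_j\le1/j^2$. Set
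\[
v_j=\frac{u_j-2/j}{\eps_j}.
\]
Since $\KK=\{u\le0\}$, we have
\begin{equation}\label{eq:key}
\begin{aligned}
v_j&\to-\infty&&\text{uniformly on compact subsets of }\KK,\\
v_j&\to+\infty&&\text{uniformly on compact subsets of }(\bar\Omega\times[0,\infty))\setminus\KK.
\end{aligned}
\end{equation}
The graphs $\Gamma^j_t=\{(x,z):z=v_j(x,t)\}$ are free boundary flows in $\Omega_j\times\RR$. Let $\mu^j_t$ be their area measures.

On any bounded set and for large $j$, the graph $\Gamma^j_0$ is given by the equation $u_0(x)=2/j+\eps_jz$. So $\Gamma_0^j$ converges locally smoothly, with multiplicity one, to $M\times\RR$. To bound the areas at later times, we use Brakke's spherical test function \cite{Bra},
\[
\varphi=\big(\rho^2-|x|^2-z^2-2(n+1)t\big)_+^3 .
\]
It satisfies $\partial_t\varphi\le\Div_{\Gamma^j_t}D\varphi$. The outward conormal $\eta$ of $\Gamma^j_t$ is the outward normal of $\Omega_j\times\RR$, so $D\varphi\cdot\eta\le0$ by convexity. Hence
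\[
\frac{d}{dt}\int\varphi\,d\mu_t^j+\int|H|^2\varphi\,d\mu^j_t
=\int\big(\partial_t\varphi-\Div_{\Gamma^j_t}D\varphi\big)\,d\mu^j_t+\int_{\partial\Gamma_t^j}D\varphi\cdot\eta\le0 .
\]
Write $W_R=\{|x|\le R,\ |z|\le R\}$. Taking $\rho$ large, we find
\begin{equation}\label{eq:bounds}
\sup_{t\le T}\mu^j_t(W_R)+\int_0^T\!\!\int_{W_R}|H|^2\,d\mu^j_t\,dt\le C(R,T).
\end{equation}
By Theorem \ref{thm:limits}, a subsequence converges to a cyclic free boundary integral Brakke flow $\hat\MM=\{\hat\mu_t\}_{t\ge0}$ in $\Omega\times\RR$, with $\hat\mu_0=(\HH^n\llcorner M)\times\LL^1$.

Fix a nonnegative $\theta\in C_c^\infty((-1,1))$ with $\int\theta=1$, and define $\MM=\{\mu_t\}_{t\ge0}$ by
\[
\int\phi\,d\mu_t=\int\phi(x)\,\theta(z)\,d\hat\mu_t .
\]
Then $\mu_0=\HH^n\llcorner M$. We verify the remaining properties in four claims.

\begin{claim}\label{cl:spt}
We have $\spt\MM=\partial\KK$.
\end{claim}

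\begin{proof}[Proof of Claim \ref{cl:spt}]
Let $X=(x,t)\in\bar\Omega\times[0,\infty)$. If $X\notin\partial\KK$, then $|v_j|\to\infty$ uniformly near $X$ by \eqref{eq:key}. So $\MM$ has no mass near $X$.

Suppose that $X\in\partial\KK$. If $t=0$, then $u_0(x)=0$ by continuity of $u$, so $x\in M=\spt\mu_0$. If $t>0$, fix $z$ with $\theta(z)>0$. Every small connected neighborhood of $X$ contains a point where $v_j\to-\infty$ and a point where $v_j\to+\infty$. By the intermediate value theorem, there are points $X_j\to X$ with $v_j(X_j)=z$ for large $j$. Theorem \ref{thm:limits}(2) gives $(x,z,t)\in\spt\hat\MM$, and hence $X\in\spt\MM$.
\end{proof}

\begin{claim}\label{cl:split}
For almost every $t$, we have $\hat\mu_t=\mu_t\times\LL^1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:split}]
Let $\nu$ be the upward unit normal of $\Gamma^j_t$. Its vertical component $\nu_z\in(0,1]$ is the Jacobian of the projection to $\Omega_j$. By \eqref{eq:key}, $|v_j|\to\infty$ at every point. So dominated convergence gives
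\begin{equation}\label{eq:vertical}
\int_0^T\!\!\int_{W_R}\nu_z\,d\mu^j_t\,dt=\LL^{n+2}\big\{(x,t):|x|\le R,\ t\le T,\ |v_j(x,t)|\le R\big\}\to0 .
\end{equation}
Let $\zeta\in C^1_c(\RR^{n+2})$ be supported in $W_R$. The field $\zeta e_z$ is tangent to $\partial\Omega_j\times\RR$, so the divergence theorem on $\Gamma_t^j$ has no boundary term and reads
\[
\int\partial_z\zeta\,d\mu_t^j=\int\big(D_\nu\zeta-\zeta\,H\cdot\nu\big)\,\nu_z\,d\mu^j_t .
\]
Take absolute values, integrate in time, and apply the Cauchy--Schwarz inequality. By \eqref{eq:bounds}, \eqref{eq:vertical} and $\nu_z^2\le\nu_z$, the right side tends to zero. Thus
\[
\int_0^T\Big|\int\partial_z\zeta\,d\hat\mu_t\Big|\,dt=0 .
\]
Letting $\zeta$ range over a countable dense family, we see that $\hat\mu_t$ is invariant under vertical translations for almost every $t$. Such a measure is a product with $\LL^1$, and its first factor is $\mu_t$ because $\int\theta=1$.
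\end{proof}

\begin{claim}\label{cl:brakke}
The family $\MM$ is a cyclic free boundary integral Brakke flow.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:brakke}]
For almost every $t$, the measure $\mu_t\times\LL^1$ is the weight of an integral free boundary varifold $\hat V_t$. Its approximate tangent planes contain $e_z$. So $\mu_t$ has an approximate tangent $n$-plane with integer multiplicity almost everywhere. Thus $\mu_t$ is the weight of an integral varifold $V_t$, and $\hat V_t=V_t\times\RR$.

The field $S^TH$ of $\hat V_t$ is determined by \eqref{eq:fv}, so it does not depend on $z$. It is horizontal, as one sees by taking $Y=\zeta e_z$. Consequently, \eqref{eq:fv} and \eqref{eq:brakke} for $\hat\MM$, tested with $\theta(z)Y(x)$ and $\theta(z)\phi(x,t)$, are exactly \eqref{eq:fv} and \eqref{eq:brakke} for $\MM$.

Finally, for almost every $t$ the chain $[\hat V_t]$ has no boundary in $\Omega\times\RR$. Hence almost all of its horizontal slices have no boundary there either. These slices are copies of $[V_t]$.
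\end{proof}

\begin{claim}\label{cl:reg}
The flow $\MM$ is unit-regular.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:reg}]
Suppose that $\Th(\MM,(x,t))=1$, and let $z\in\RR$. Take tangent flows of $\MM$ at $(x,t)$ and of $\hat\MM$ at $(x,z,t)$ along the same sequence of scales. By Claim \ref{cl:split}, the second is the product of the first with $\RR$ at almost every time. So $\Th(\hat\MM,(x,z,t))=1$.

By Theorem \ref{thm:limits}(3) and the compactness of $[-1,1]$, there is an $r>0$ such that $\hat\MM$ is a smooth multiplicity one flow in $B_r(x)\times(-1,1)$ for all times $\tau$ with $|\tau-t|\le r^2$. Its time slices are vertical for almost every $\tau$, and hence for every $\tau$ by continuity. They therefore have the form $N_\tau\times(-1,1)$, where $N_\tau$ is a smooth flow in $B_r(x)$, possibly with free boundary. By the definition of $\MM$, we have $\mu_\tau=\HH^n\llcorner N_\tau$ in $B_r(x)$ for all these $\tau$.
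\end{proof}

Claims \ref{cl:spt}, \ref{cl:brakke} and \ref{cl:reg} prove the theorem.
\end{proof}

\begin{remark}[viscosity formulation]\label{rem:visc}
\upshape
In \cite{GS,Sat} the level set flow in a bounded domain is described by $\KK=\{u\le0\}$, where $u$ is the viscosity solution of the Neumann problem with initial data $u_0$. The solutions of \eqref{eq:reg} converge to $u$ locally uniformly as $\eps\to0$; see \cite[Sec 2.3]{Aim}. With this definition, the choice of $u_0$ from Lemma \ref{lem:def} and the present section are the entire proof. It then works in every bounded smooth domain. Indeed, this section uses convexity only for the sign of $D\varphi\cdot\eta$, and for bounded $\Omega$ one can delete $|x|^2$ from $\varphi$, which makes that term vanish.
\end{remark}

\end{document}
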